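\documentclass[a4paper, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\tinv}{\mathsf{t}}
\newcommand{\mideal}{\mathfrak m}
\newcommand{\defas}{\coloneqq}
\newcommand{\pair}[2]{\langle #1, #2\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Trinomial containment is undecidable: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D35; secondary 11U05, 13E10, 13F20}
\keywords{sparse polynomial, Hilbert's tenth problem, inverse system}

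\begin{document}

\begin{abstract}
  Boege, Hofer, and Kahle showed how to turn an integer polynomial $P$
  into an ideal that contains a trinomial exactly when $P$ vanishes at
  an integer point. We give a short proof of their theorem, including
  its description of the trinomials and its bounds on the generators.
  The ideal is defined by an explicit list of test polynomials, which
  are evaluated at exponent vectors. The classification of its
  trinomials, originally done with computer algebra, then comes down
  to solving $p^2+pq+q^2=3$ in positive integers.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A \emph{term} is a nonzero scalar multiple of a monomial. Once like
terms are collected, a polynomial has a well-defined number of terms,
and it is a \emph{trinomial} if that number is three. For a nonzero
ideal $I \subseteq \QQ[x_1, \dots, x_m]$, write $\tinv(I)$ for the
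least number of terms of a nonzero element of~$I$. Given generators
of~$I$, one would like to know whether $\tinv(I) \le k$. A saturation
settles this for $k=1$, and an algorithm of Jensen, Kahle, and
Katth\"an settles it for $k=2$~\cite{JKK}.

For $k=3$ there is no algorithm, by a theorem of Boege, Hofer, and
Kahle~\cite[Theorem~4.5]{BHK}. From $P \in \ZZ[y_1, \dots, y_n]$ they
compute a zero-dimensional primary ideal
$I_P \subseteq \QQ[S,T,D_1,\dots,D_N]$, generated in degree at most
five, with
\[
  \tinv(I_P) =
  \begin{cases}
    3, & \text{if $P$ has a zero in $\ZZ^n$}, \\
    4, & \text{otherwise}.
  \end{cases}
\]
Telling the two cases apart would solve Hilbert's tenth problem,
contrary to the MRDP theorem of Matiyasevich, Robinson, Davis, and
Putnam~\cite{Matiyasevich}.

Theorem~\ref{thm:main} below is their theorem with all of its
conclusions. The contribution of this note is a simpler proof. It uses
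Taylor's formula, linear algebra, and Lagrange's four-squares theorem,
and each of its computations takes a line or two by hand. No result
of~\cite{BHK} is assumed.

\subsection*{Historical context and related work}

\subsubsection*{The original reduction}
The proof in~\cite{BHK} starts from a base ideal and shows that its
trinomials fall into two families. For this, five equations in six
unknowns are saturated, decomposed into primes, and projected with
\texttt{Macaulay2}, and the integer points are then enumerated. Each
quadratic equation on the exponents is imposed through a local algebra
built for that equation and a truncated exponential map into it.

We keep the design of this reduction. The trinomials $\tau_d$, the
quadrinomial $\Omega$, the coordinates $r$ and $s$, the two guard
equations in Lemma~\ref{lemma:encoding}, and the computation of
generators by linear algebra all come from~\cite{BHK}. For a given
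system of quadrics we even obtain the same ideal
(Remark~\ref{rem:same}). We describe it differently, and this makes
the base ideal, the auxiliary algebras, the exponential map, the
parametrization of the second family, and the computer algebra
unnecessary.

\subsubsection*{More than three terms}
Hofer~\cite{Hofer} extends undecidability to all $k \ge 3$, quoting
\cite{BHK} for $k=3$. Her reductions for $k=4$ and $k=5$ again use a
base ideal and a target algebra. They avoid computer algebra by a
Wronskian estimate in the manner of Brownawell and Masser, followed by
an inductive classification of vanishing sums. For trinomials that
estimate~\cite[Lemma~4.5]{Hofer} bounds an order of vanishing by five,
whereas the base ideal of~\cite{BHK} requires the bound four. She also
gives a shorter reduction that detects \emph{rational} zeros
of~$P$~\cite[Theorem~8.3]{Hofer}. It yields undecidability through the
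recently announced negative solution of Hilbert's tenth problem
over~$\QQ$, which plays no role here.

\subsubsection*{Polynomial conditions on exponents}
Describing a primary ideal by the linear functionals that vanish on it
is Macaulay's method of inverse systems~\cite{Macaulay}. We use the
well-known variant in which the functionals form a
translation-invariant space of exponential polynomials on the exponent
lattice; see~\cite{deBoorRon,Mourrain}. The little that is needed is
proved below. Before~\cite{BHK}, Dong~\cite{Dong} had used
divisibility by $(X-1)^3$ to impose quadratic equations on exponents,
in order to show that linear equations with monomial unknowns are
undecidable in modules over~$\ZZ[X^{\pm1}]$.

\subsection*{Outline of the reduction}
We view a polynomial as a finite set of weighted lattice points, one
for each term. It belongs to our ideal if the weighted sum of every
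test polynomial over these points is zero. Section~\ref{sec:tests}
lists the test polynomials, which include any prescribed quadratic
forms. Their span is closed under differentiation, and so the
conditions define an ideal.

Section~\ref{sec:short} contains the main step. On three points, the
functions with weighted sum zero form a plane. Hence all test
polynomials restrict to affine functions of a single coordinate. After
the middle point is moved to the origin, two of the tests show that
the gaps $p$ and $q$ in this coordinate satisfy $p^2+pq+q^2=3$. Thus
$p=q=1$, which fixes the shape of the trinomial.
Section~\ref{sec:encoding} writes down the quadratic forms for a
given~$P$ and concludes.

\subsection*{AI in this research}
The proof and the text were produced by a language model. They have
not been formally verified.

\section{The test polynomials} \label{sec:tests}

Let $R = \QQ[S,T,D_1,\dots,D_N]$, let $L \supseteq R$ be the ring of
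Laurent polynomials in the same variables, and let
\[
  \mideal \defas (2S-1,\ 2T-1,\ D_1-1,\ \dots,\ D_N-1) \subseteq R
\]
be the maximal ideal of the point $(\frac12,\frac12,1,\dots,1)$. Test
polynomials live in a second polynomial ring $\QQ[s,r,z]$, where
$z = (z_1,\dots,z_N)$.

\begin{definition}
  A term $c\,S^aT^bD^d$ of $L$ has the \emph{node}
  $(s,r,z) = (a+b,\,a-b,\,d) \in \ZZ^{N+2}$ and the \emph{weight}
  $2^{-a-b}c$. If the terms of $f \in L$ have nodes $v_i$ and
  weights~$\lambda_i$, we put
  \[
    \pair{f}{g} \defas \sum_i \lambda_i\, g(v_i)
    \qquad \text{for } g \in \QQ[s,r,z].
  \]
\end{definition}

The nodes of $f$ are pairwise distinct and its weights are nonzero.
The pairing is bilinear, and it depends on $g$ only through the values
of $g$ on the nodes.

Fix quadratic forms $Q_1, \dots, Q_M \in \QQ[r,z]$ and set
\[
  g_2 \defas r^2 - s, \qquad
  g_3 \defas 3r g_2 - 2r^3, \qquad
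  g_4 \defas 3g_2^2 - 2r^4 + 2r^2 .
\]
The \emph{test polynomials} are
\begin{equation} \label{eq:tests}
  1,\quad r,\quad z_1,\dots,z_N,\quad Q_1,\dots,Q_M,\quad
  g_2,\quad g_3,\quad g_4 .
\end{equation}
With $W$ their $\QQ$-linear span, define
\[
  J \defas \{\, f \in L : \pair{f}{g} = 0 \text{ for all } g \in W \,\}
  \qquad\text{and}\qquad
  I \defas J \cap R .
\]

\begin{lemma} \label{lemma:ideal}
  The set $J$ is an ideal of $L$, and
  $\mideal^5 \subseteq I \subseteq \mideal$. From $Q_1,\dots,Q_M$ one
  can compute at most $\binom{N+7}{5}$ polynomials of total degree at
  most five that generate~$I$.
\end{lemma}

\begin{proof}
  The partial derivatives of the $Q_j$ are linear forms in $r$
  and~$z$, and
  \begin{align*}
    \partial_r g_2 &= 2r, & \partial_r g_3 &= 3g_2, &
    \partial_r g_4 &= 4g_3 + 4r, \\
    \partial_s g_2 &= -1, & \partial_s g_3 &= -3r, &
    \partial_s g_4 &= -6g_2 .
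  \end{align*}
  So $W$ is closed under differentiation, and by Taylor's formula
  under all translations $g \mapsto g^v \defas g(\,\cdot + v)$. When
  terms are multiplied, nodes add and weights multiply. A term $u$
  with node $v$ and weight $\lambda$ therefore satisfies
  $\pair{uf}{g} = \lambda \pair{f}{g^v}$, and $J$ is an ideal.

  The terms $u = 2S,\, 2T,\, D_i$ have weight one, so for them
  $\pair{(u-1)f}{g} = \pair{f}{g^v - g}$. Passing from $g$ to $g^v-g$
  lowers the degree, and the elements of $W$ have degree at most four.
  Hence $\mideal^5 \subseteq I$. Also $I \subseteq \mideal$, because
  $\pair{f}{1} = f(\frac12,\frac12,1,\dots,1)$.

  Let $R_{\le k}$ be the space of polynomials of total degree at
  most~$k$. Taylor expansion gives $R = R_{\le4} + \mideal^5$, and
  $\mideal^5$ is generated by elements of $R_{\le5}$. Thus any basis
  of $I \cap R_{\le5}$ generates~$I$. To find one, solve the linear
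  equations $\pair{f}{g}=0$, with $g$ in~\eqref{eq:tests}, for $f$ in
  the $\binom{N+7}{5}$-dimensional space~$R_{\le5}$.
\end{proof}

\begin{definition}
  As in~\cite{BHK}, let $\Omega \defas S^2 - T^2 - S + T$, and for
  $d \in \ZZ^N$ let
  \[
    \tau_d \defas 1 - SD^d - TD^{-d} \in L
    \qquad\text{and}\qquad
    \tilde\tau_d \defas D^{|d|}\tau_d \in R,
  \]
  where $|d| = (|d_1|,\dots,|d_N|)$. These are the \emph{affine} and
  the \emph{cleared affine} trinomials.
\end{definition}

\begin{lemma} \label{lemma:members}
  We have $\tau_d \in J$ if and only if $Q_j(1,d) = 0$ for all~$j$.
  Moreover, $\Omega \in I$.
\end{lemma}

\begin{proof}
  By definition,
  \begin{align*}
    \pair{\tau_d}{g} &= g(0,0,0) - \tfrac12 g(1,1,d) - \tfrac12 g(1,-1,-d), \\
    \pair{\Omega}{g} &= \tfrac14\bigl(g(2,2,0) - g(2,-2,0)\bigr)
                      - \tfrac12\bigl(g(1,1,0) - g(1,-1,0)\bigr).
  \end{align*}
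  Both expressions vanish for $g = 1$, $r$, and $z_i$. They vanish for
  $g_3 = r(r^2-3s)$ too, since $g_3 = -2r$ at all the nodes shown. On
  the nodes of $\tau_d$ we have $g_2 = g_4 = 0$, and
  $\pair{\tau_d}{Q_j} = -Q_j(1,d)$. This proves the first claim. The
  second follows because $g_2$, $g_4$, and $Q_j(r,0)$ are even in~$r$.
\end{proof}

\begin{remark} \label{rem:same}
  The polynomials $g_2,g_3,g_4$ come from the generating function of
  the Krawtchouk polynomials. With $s=a+b$ and $r=a-b$,
  \[
    (1+B)^a(1-B)^b = 1 + rB + g_2\frac{B^2}{2} + (g_3+2r)\frac{B^3}{6}
      + (g_4+6g_2)\frac{B^4}{24} + \cdots .
  \]
  These five coefficients give the five equations in the proof of
  \cite[Proposition~2.4]{BHK}. The tests other than the $Q_j$ cut out
  the base ideal of that paper, and the tests $1,r,z_1,\dots,z_N,Q_j$
  cut out the kernel of its homomorphism~$\phi_{Q_j}$. So $J$ is the
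  intersection formed there. We do not use this identification.
\end{remark}

\section{Classifying short polynomials} \label{sec:short}

We begin with an observation about weighted sums over three points.
Its first part is the familiar Vandermonde argument behind Haj\'os's
lemma; compare~\cite[Lemma~2.2]{Hofer}.

\begin{lemma} \label{lemma:three}
  Let $f \in J$ have at most three terms, and let $\ell$ be one of the
  coordinates $s,r,z_1,\dots,z_N$. Suppose that $\pair{f}{\ell} = 0$
  and that $\ell$ is not constant on the nodes of~$f$.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item \label{three-i} There are three nodes, $\ell$ takes three
    distinct values on them, and $\pair{f}{\ell^2} \ne 0$.
  \item \label{three-ii} If the origin is a node, then every $g \in W$
    with $g(0)=0$ agrees on the nodes with a rational multiple
    of~$\ell$.
  \end{enumerate}
\end{lemma}

\begin{proof}
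  Write $\ell_i$ for the value of $\ell$ at the node of weight
  $\lambda_i$, and recall that $\pair{f}{1} = 0$. If $\ell$ took
  exactly two values $\ell_1 \ne \ell_2$, then one of them, say
  $\ell_1$, would occur at a single node. This gives the contradiction
  $0 = \pair{f}{\ell-\ell_2} = \lambda_1(\ell_1-\ell_2)$. So there are
  three values, and
  \[
    \pair{f}{\ell^2} = \pair{f}{(\ell-\ell_2)(\ell-\ell_3)}
    = \lambda_1(\ell_1-\ell_2)(\ell_1-\ell_3) \neq 0 .
  \]
  For~\ref{three-ii}, the vectors of values of $1$, $\ell$, and $g$
  lie in the plane of $\QQ^3$ orthogonal to
  $(\lambda_1,\lambda_2,\lambda_3)$, and the first two are linearly
  independent. Thus $g = \alpha + \beta\ell$ on the nodes, and
  evaluation at the origin gives $\alpha = 0$.
\end{proof}

Call the forms $Q_1,\dots,Q_M$ \emph{guarded} if $e = 0$ is the only
$e \in \QQ^N$ with $Q_j(0,e) = 0$ for all~$j$.

\begin{proposition} \label{prop:short}
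  If the forms are guarded, then every nonzero $f \in J$ with at most
  three terms is a term of $L$ times $\tau_d$ for some $d \in \ZZ^N$.
\end{proposition}

\begin{proof}
  We are free to divide $f$ by one of its terms. This translates all
  nodes by the same vector and moves the node of that term to the
  origin, where it has weight one.

  \textbf{Case 1}: $r$ is constant on the nodes. Divide $f$ by any of
  its terms. On the nodes we now have $r=0$, so $g_2 = -s$ and
  $g_4 = 3s^2$. Hence $\pair{f}{s} = \pair{f}{s^2} = 0$, and
  Lemma~\ref{lemma:three}\ref{three-i} forces $s$ to be constant as
  well. Since $\pair{f}{1}=0$, there are at least two nodes, so some
  $z_i$ is not constant. By Lemma~\ref{lemma:three}\ref{three-ii}
  there is $e \in \QQ^N$, with $e_i = 1$, such that $z = z_i e$ on the
  nodes. For all $j$ we get
  \[
    0 = \pair{f}{Q_j} = Q_j(0,e)\,\pair{f}{z_i^2}.
  \]
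  As $\pair{f}{z_i^2} \ne 0$, this is impossible for guarded forms.

  \textbf{Case 2}: $r$ is not constant on the nodes. By
  Lemma~\ref{lemma:three}\ref{three-i} it takes three distinct values.
  Divide $f$ by the term with the middle value. The values become
  $-p$, $0$, $q$ with integers $p,q \ge 1$. By Lemma~\ref{lemma:three}
  we have $\kappa \defas \pair{f}{r^2} \ne 0$, and there are
  $\beta \in \QQ$ and $d \in \QQ^N$ such that
  \[
    g_2 = \beta r \qquad\text{and}\qquad z = r d
    \qquad\text{on the nodes.}
  \]
  The nodes also satisfy $r(r+p)(r-q)=0$, that is,
  $r^3 = (q-p)r^2 + pq\,r$. Therefore
  \[
    \pair{f}{r^3} = (q-p)\kappa
    \qquad\text{and}\qquad
    \pair{f}{r^4} = \bigl((q-p)^2 + pq\bigr)\kappa .
  \]
  After division by $\kappa$, the conditions $\pair{f}{g_3}=0$ and
  $\pair{f}{g_4}=0$ read
  \[
    3\beta - 2(q-p) = 0
    \qquad\text{and}\qquad
    3\beta^2 - 2(q-p)^2 - 2pq + 2 = 0 .
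  \]
  Substituting $\beta = \frac23(q-p)$ into the second equation leaves
  \[
    p^2 + pq + q^2 = 3 .
  \]
  So $p=q=1$ and $\beta=0$, which means $s = r^2$ on the nodes. The
  nodes are thus $(0,0,0)$, $(1,1,d)$, and $(1,-1,-d)$, and in
  particular $d \in \ZZ^N$. The first has weight one, so
  $\pair{f}{1} = \pair{f}{r} = 0$ gives the other two the
  weight~$-\frac12$. Hence $f = \tau_d$.
\end{proof}

\begin{remark}
  Neither the hypothesis nor the test $g_4$ can be dropped. If
  $Q_j(0,e)=0$ for all $j$ and some nonzero $e \in \ZZ^N$, then
  $2 - D^e - D^{-e} \in J$. This trinomial belongs to the second
  family of~\cite{BHK}. The trinomial
  $1 - 8S^3TD^d - 8ST^3D^{-d}$ passes every test except $g_4$ as soon
  as $Q_j(1,d/2) = 0$ for all~$j$. So it is $g_4$ that separates
  integral solutions from rational ones.
\end{remark}

\section{Encoding integral zeros} \label{sec:encoding}

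It remains to choose the forms. The next lemma combines the classical
reduction to degree two, which goes back to Skolem~\cite{Skolem}, with
the two guard equations of~\cite[Lemma~4.2]{BHK}.

\begin{lemma} \label{lemma:encoding}
  From $P \in \ZZ[y_1,\dots,y_n]$ and a positive integer
  $\delta \ge \deg P$ one can compute guarded quadratic forms
  $Q_1,\dots,Q_M \in \ZZ[r,z_1,\dots,z_N]$, with
  $N = \binom{n+\delta}{n}+5$, such that $P$ has a zero in $\ZZ^n$ if
  and only if some $d \in \ZZ^N$ satisfies $Q_j(1,d)=0$ for all~$j$.
\end{lemma}

\begin{proof}
  Let $A = \{\alpha \in \NN^n : \alpha_1 + \dots + \alpha_n \le \delta\}$
  and write $P = \sum_{\alpha \in A} c_\alpha y^\alpha$. Name the
  coordinates of $z$ as $h,k,u_1,\dots,u_4$ and $x_\alpha$ for
  $0 \ne \alpha \in A$, and put $x_0 \defas r$. Take the forms
  \begin{gather}
    x_\alpha x_\gamma - r\,x_{\alpha+\gamma}
      \quad (\alpha,\gamma,\alpha+\gamma \in A),
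    \qquad\quad r\sum_{\alpha \in A} c_\alpha x_\alpha,
      \label{eq:monomials} \\
    h^2 - 3k^2 - r^2,
    \qquad\quad \sum_{\alpha \in A} x_\alpha^2
      + u_1^2 + u_2^2 + u_3^2 + u_4^2 - hr .
      \label{eq:guards}
  \end{gather}
  At a common rational zero with $r=0$, the first form
  in~\eqref{eq:guards} gives $h=k=0$ because $\sqrt3$ is irrational.
  The second is the sum of the squares of the other coordinates. So
  the forms are guarded.

  Now let $r=1$. The forms~\eqref{eq:monomials} vanish at an integer
  point exactly when $x_\alpha = y^\alpha$ for all $\alpha \in A$,
  where $y \in \ZZ^n$ is a zero of~$P$. Any such choice of the
  $x_\alpha$ extends to an integral zero of~\eqref{eq:guards}. Indeed,
  iterating $(h,k) \mapsto (2h+3k,\,h+2k)$ from $(1,0)$ preserves
  $h^2-3k^2=1$ and eventually gives $h \ge \sum_\alpha x_\alpha^2$.
  Lagrange's theorem, that every nonnegative integer is a sum of four
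  integer squares, then supplies $u_1,\dots,u_4$.
\end{proof}

\begin{theorem}[{Boege, Hofer, and Kahle~\cite[Theorem~4.5]{BHK}}]
  \label{thm:main}
  Given $P \in \ZZ[y_1,\dots,y_n]$, one can compute an integer $N$ and
  at most $\binom{N+7}{5}$ polynomials of total degree at most five
  that generate an ideal $I_P \subseteq \QQ[S,T,D_1,\dots,D_N]$ with
  the following properties.
  \begin{enumerate}[label=\textup{(\roman*)}, itemsep=0.3em]
  \item \label{main-1} It is primary to
    $\mideal = (2S-1,\,2T-1,\,D_1-1,\dots,D_N-1)$, hence proper and
    zero-dimensional.
  \item \label{main-2} No monomial and no binomial lies in $I_P$.
  \item \label{main-3} The quadrinomial $S^2-T^2-S+T$ lies in $I_P$.
  \item \label{main-4} Each trinomial of $I_P$ is the product of a
    term and a cleared affine trinomial.
  \item \label{main-5} Some $\tilde\tau_d$ with $d \in \ZZ^N$ lies in
    $I_P$ if and only if $P$ has a zero in $\ZZ^n$.
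  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $I_P$ be the ideal $I = J \cap R$ defined by the forms of
  Lemma~\ref{lemma:encoding}. Lemma~\ref{lemma:ideal} computes the
  generators. It also shows that the radical of $I_P$ is the maximal
  ideal~$\mideal$, which gives~\ref{main-1}. Since $D^{|d|}$ is a unit
  of~$L$, we have $\tilde\tau_d \in I_P$ exactly when $\tau_d \in J$.
  So \ref{main-3} and~\ref{main-5} follow from
  Lemmas~\ref{lemma:members} and~\ref{lemma:encoding}.

  Let $f \in I_P$ be nonzero with at most three terms. By
  Proposition~\ref{prop:short} it is a trinomial
  $c\,S^aT^bD^m\tau_d$, which proves~\ref{main-2}. As $f$ lies in~$R$,
  we have $a,b \ge 0$ and $m \pm d \in \NN^N$. Hence
  $c\,S^aT^bD^{m-|d|}$ is a term of~$R$, and its product with
  $\tilde\tau_d$ is~$f$. This is~\ref{main-4}.
\end{proof}

Undecidability follows, already in a single polynomial ring, as
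in~\cite[Corollary~5.1]{BHK}. We use the MRDP theorem in the following
form~\cite{Matiyasevich}: there is $U \in \ZZ[E,y_1,\dots,y_n]$ such
that, for each $e \in \NN$, the polynomial $U(e,y)$ has a zero in
$\ZZ^n$ if and only if the $e$-th Turing machine halts on input~$0$.

\begin{corollary}
  For some fixed $N$ there is a computable sequence of
  $\mideal$-primary ideals $I_e \subseteq \QQ[S,T,D_1,\dots,D_N]$, all
  containing~$\mideal^5$, such that $\tinv(I_e)=3$ if the $e$-th
  Turing machine halts on input~$0$ and $\tinv(I_e)=4$ otherwise. In
  particular, no algorithm decides whether an ideal of this ring
  contains a trinomial.
\end{corollary}

\begin{proof}
  Run the construction on $P = U(e,y)$, always with $\delta = \deg U$.
  Then $N$ does not depend on~$e$, and the claims follow from
  Theorem~\ref{thm:main} and Lemma~\ref{lemma:ideal}.
\end{proof}

\end{document}
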